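\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp uncertainty principles for pairs of small sets]{Sharp uncertainty principles and optimal annihilating pairs of small measure in $\RR^d$}
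\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which pairs of sets $S,\Sigma\subset\RR^d$ of prescribed measures allow the best simultaneous concentration of a function and its Fourier transform.
Balls are expected to be optimal. We confirm this in every dimension, among all pairs of measurable sets, when $|S||\Sigma|$ lies below a threshold depending only on $d$.
The optimal pairs are exactly the pairs of dual ellipsoids, and they satisfy a stability estimate with optimal exponents.
In this range the result gives the best constant in the Amrein--Berthier--Nazarov inequality.
The same conclusions hold for the norm of the Fourier transform from $L^p(S)$ to $L^q(\Sigma)$, for all $p>1$ and $q<\infty$.
The main step is an inverse theorem, proved with sumset inequalities, which rules out scattered and comb-like competitors.
The case of large measure remains open.
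\end{abstract}
\maketitle

\section{Motivation and earlier work}\label{sec:intro}

This paper is about the extent to which a function can live on a set $S\subset\RR^d$ while its Fourier transform
$\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\dd x$ lives on a set $\Sigma\subset\RR^d$.
Both sets are measurable and have positive finite Lebesgue measure, and nothing else is assumed about them.
The relevant quantity is the case $p=q=2$ of
\[
N_{p,q}(S,\Sigma):=\sup\big\{\|\widehat f\|_{L^q(\Sigma)} : f=0 \text{ outside } S,\ \|f\|_{L^p}\le 1\big\}.
\]
Indeed, two non-zero orthogonal projections satisfy $\|P+Q\|=1+\|PQ\|$. Hence the best constant in
\begin{equation}\label{eq:annih}
\|f\|_{L^2(\RR^d)}^2\le C(S,\Sigma)\Big(\|f\|^2_{L^2(S^c)}+\|\widehat f\|^2_{L^2(\Sigma^c)}\Big)
\quad\text{is}\quad C(S,\Sigma)=\frac1{1-N_{2,2}(S,\Sigma)}.
\end{equation}
By the work of Amrein \& Berthier \cite{AB} and Benedicks \cite{Be} this constant is finite, that is, $(S,\Sigma)$ is a strong annihilating pair.
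It can even be bounded in terms of the measures alone.

\begin{theorem}[Nazarov \cite{Na}, Jaming \cite{J1}]\label{thm:NJ}
There is a constant $C$, depending only on $d$, such that $C(S,\Sigma)\le Ce^{C|S||\Sigma|}$.
\end{theorem}

For small sets one has the elementary bound
\begin{equation}\label{eq:DS}
N_{p,q}(S,\Sigma)\le |S|^{1/p'}|\Sigma|^{1/q},
\end{equation}
where $p'$ is the exponent dual to $p$. For $p=q=2$ it underlies the uncertainty principle of Donoho \& Stark \cite{DS1}.

Neither estimate identifies the best constant or the sets which attain it.
Donoho and Stark conjectured that, if $d=1$ and $\Sigma$ is an interval, the best choice of $S$ is an interval too.
They proved this for $|S||\Sigma|\le 0.8$ in \cite{DS2}, and the restriction on the measure was removed only recently.
We write $S^*$ for the ball centred at the origin with $|S^*|=|S|$.

\begin{theorem}[Abreu \& Speckbacher \cite{AS}]\label{thm:AS}
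If $d=1$ and $\Sigma$ is an interval, then $N_{2,2}(S,\Sigma)\le N_{2,2}(S^*,\Sigma)$.
\end{theorem}

The stability of this inequality is studied in \cite{Ze}. Its counterpart for the Gaussian short-time Fourier transform is due to Nicola \& Tilli \cite{NT},
and rearrangement inequalities for the Fourier transform which hold up to a constant factor can be found in \cite{J2}.
When both sets are free to vary, balls are expected to give the optimal constant in \eqref{eq:annih}, see the introduction of \cite{J1}.
The exact form of this expectation is the following.

\begin{question}\label{q}
Does $N_{2,2}(S,\Sigma)\le N_{2,2}(S^*,\Sigma^*)$ hold for all $d\in\NN$ and all $S,\Sigma\subset\RR^d$? For which pairs is there equality?
\end{question}

Three features set this question apart from Theorem \ref{thm:AS}.
\begin{enumerate}[(a)]
\item A function whose spectrum merely has finite measure need not be analytic. So it cannot be factorized by its zeros, which is the starting point of \cite{AS}.
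\item The symmetry group is large. The quantity $N_{p,q}$ is invariant under
\begin{equation}\label{eq:sym}
(S,\Sigma)\mapsto (x_0+AS,\ \xi_0+A^{-T}\Sigma),\qquad x_0,\xi_0\in\RR^d,\quad |\det A|=1 .
\end{equation}
\item Small measure does not mean small diameter. There are comb-like pairs which saturate \eqref{eq:DS} asymptotically, see Example \ref{ex:comb}.
Thus even for small $|S||\Sigma|$ one cannot simply expand the kernel $e^{-2\pi i x\cdot\xi}$ in a power series.
\end{enumerate}

We answer Question \ref{q} in every dimension for $|S||\Sigma|\le s_0(d)$. We do not settle it for larger measures.
To our knowledge, the exact results in the literature all require that $d=1$ and that one of the sets be an interval.

Section \ref{sec:results} contains the statements and Section \ref{sec:opt} discusses them.
The tools are collected in Section \ref{sec:tools}, and the three theorems are proved in Sections \ref{sec:inverse}, \ref{sec:bounded} and \ref{sec:main}.

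\section{Results on pairs of sets of small measure}\label{sec:results}

Let $B_r$ be the open ball of radius $r$ about the origin, $B:=B_1$, and $\omega:=|B|$.
The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on the parameters named in the statement under consideration, and never on the sets or on the number $\eps$ introduced below.

\begin{definition}
A \emph{pair of dual ellipsoids} is a pair $(x_0+AB,\ \xi_0+\lambda A^{-T}B)$ with $x_0,\xi_0\in\RR^d$, $\lambda>0$ and $A$ an invertible matrix.
\end{definition}

These are precisely the images of pairs of balls under \eqref{eq:sym}. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $d\in\NN$, $p\in(1,\infty]$ and $q\in[1,\infty)$. There are $s_0,c>0$, depending only on $d,p,q$, with the following property.
For all measurable $S,\Sigma\subset\RR^d$ with $0<s:=|S||\Sigma|\le s_0$ there is a pair $(E,F)$ of dual ellipsoids with $|E|=|S|$, $|F|=|\Sigma|$ and
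\begin{equation}\label{eq:main}
N_{p,q}(S,\Sigma)\le N_{p,q}(S^*,\Sigma^*)\bigg[1-c\,s^{2/d}\Big(\frac{|S\sd E|}{|S|}+\frac{|\Sigma\sd F|}{|\Sigma|}\Big)^2\bigg].
\end{equation}
In particular $N_{p,q}(S,\Sigma)\le N_{p,q}(S^*,\Sigma^*)$, with equality if and only if $(S,\Sigma)$ is a pair of dual ellipsoids up to null sets.
\end{theorem}

The number $\lambda_d(s):=N_{2,2}(S^*,\Sigma^*)^2$ depends only on $d$ and $s$. It is the top eigenvalue in Slepian's theory of generalized prolate spheroidal functions \cite{Sl}.
From \eqref{eq:annih} we obtain the sharp form of Theorem \ref{thm:NJ} for small sets.

\begin{corollary}\label{cor}
If $0<|S||\Sigma|\le s_0(d)$, then every $f\in L^2(\RR^d)$ satisfies
\[
\|f\|_{L^2(\RR^d)}^2\le \frac1{1-\sqrt{\lambda_d(|S||\Sigma|)}}\Big(\|f\|^2_{L^2(S^c)}+\|\widehat f\|^2_{L^2(\Sigma^c)}\Big).
\]
The constant is optimal for pairs of dual ellipsoids and, up to null sets, for no other pair.
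\end{corollary}

Theorem \ref{thm:main} rests on two further results, which we state in a normalized setting. Put
\[
a:=p',\qquad b:=q,\qquad \tau:=\frac d{(d+2)^2},
\]
so that $a,b\in[1,\infty)$. Let $\mu_S$ be the uniform probability measure on $S$. For $\eps>0$ define
\begin{equation}\label{eq:kappa}
\kappa(S,\Sigma):=\sup\Big|\iint e^{-i\eps x\cdot\xi}g(x)h(\xi)\dd\mu_S(x)\dd\mu_\Sigma(\xi)\Big|\le 1,
\end{equation}
where the supremum is over $\|g\|_{L^{a'}(\mu_S)}\le1$ and $\|h\|_{L^{b'}(\mu_\Sigma)}\le1$.
This quantity is invariant under \eqref{eq:sym} and under exchanging $(S,a)$ with $(\Sigma,b)$.
If $\tilde S,\tilde\Sigma$ are the dilates of $S,\Sigma$ of measure $\omega$, then duality and a change of variables give
\begin{equation}\label{eq:scaling}
N_{p,q}(S,\Sigma)=|S|^{1/p'}|\Sigma|^{1/q}\,\kappa(\tilde S,\tilde\Sigma)\qquad\text{with}\quad \eps=2\pi\big(|S||\Sigma|/\omega^2\big)^{1/d}.
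\end{equation}

Let $\zeta_S$ be the difference of two independent random points with law $\mu_S$. The vectors $\zeta_S$ and $\zeta_\Sigma$ are always taken independent of each other.
We measure the spread of a set by the truncated second moment
\[
V(S):=\EE\min\{|\zeta_S|^2,\eps^{-2}\}.
\]
For two unit balls one has $\EE(1-\cos(\eps\,\zeta_S\cdot\zeta_\Sigma))=2\tau\eps^2+O(\eps^4)$.
The next theorem says that a pair which does almost as well is essentially bounded, after a symmetry.

\begin{theorem}\label{thm:inverse}
There are $\eta\in(0,1/2]$ and $M\ge1$, depending only on $d$, with the following property.
Let $0<\eps\le\eta$ and $|S|,|\Sigma|\in[(1-\eta)\omega,\omega]$, and assume that
\begin{equation}\label{eq:hyp}
\EE\big(1-\cos(\eps\,\zeta_S\cdot\zeta_\Sigma)\big)\le 2(1+\eta)\tau\eps^2 .
\end{equation}
Then there is a matrix $A$ with $|\det A|=1$ such that $V(AS)\le M$ and $V(A^{-T}\Sigma)\le M$.
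\end{theorem}

For bounded sets we determine the deficit up to a constant factor. If $|S|=\omega$, let
\[
I(S):=\int_S|x|^2\dd x-\int_B|x|^2\dd x=\int_{S\sd B}\big||x|^2-1\big|\dd x .
\]

\begin{theorem}\label{thm:bounded}
Let $R\ge1$. There are $\eps_0,c,C>0$, depending only on $d,p,q,R$, with the following property.
Let $S,\Sigma\subset B_R$ have measure $\omega$ and barycentre $0$, and let the covariance matrix of $\mu_S$ be a multiple of the identity. Then, for $0<\eps\le\eps_0$,
\[
c\,\eps^2\big(I(S)+I(\Sigma)\big)\le\kappa(B,B)-\kappa(S,\Sigma)\le C\eps^2\big(I(S)+I(\Sigma)\big).
\]
Moreover, $\kappa(B,B)=1-\tau\eps^2/2+O(\eps^3)$.
\end{theorem}

\section{Optimality and discussion of the results}\label{sec:opt}

We first check that both exponents in \eqref{eq:main} are optimal.

\begin{example}
For $0<t\le1/4$ let $S=B$ and $\Sigma=B_{1-t}\cup(B_r\setminus B)$, where $r^d=2-(1-t)^d$.
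Then $|\Sigma|=\omega$, $ct\le r-1\le Ct$ and $I(\Sigma)\le Ct^2$. By Theorem \ref{thm:bounded},
\[
\kappa(B,B)-\kappa(S,\Sigma)\le C\eps^2t^2 .
\]
A convex set $F$ meets each ray from the origin in an interval. This interval misses $(1/2,1-t)$, or misses $(1,r)$, or contains $(1-t,1)$.
Hence $|\Sigma\sd F|\ge ct$. By \eqref{eq:scaling}, neither the exponent $2/d$ nor the exponent $2$ in \eqref{eq:main} can be lowered.
\end{example}

The next example shows the kind of competitor that Theorem \ref{thm:inverse} has to exclude.

\begin{example}\label{ex:comb}
For large $L$ let $Q=[0,L^{-1/2}]^{d-1}$ and
\[
S=\big(\{0,L\}+[0,1]\big)\times Q,\qquad \Sigma=\big(\{0,L^{-1}\}+[0,L^{-2}]\big)\times Q .
\]
Then $s=4L^{-d-1}$, and $x\cdot\xi\in\ZZ+O(1/L)$ on $S\times\Sigma$. Testing with $f=\mathbf 1_S$ shows that \eqref{eq:DS} is attained up to a factor $1-O(s^{2/(d+1)})$.
Yet each set fills only a vanishing fraction of its convex hull.
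\end{example}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:bounded} give the first correction to the Donoho--Stark bound. As $s\to0$,
\[
\max_{|S||\Sigma|=s}\ \frac{N_{p,q}(S,\Sigma)}{|S|^{1/p'}|\Sigma|^{1/q}}=1-\frac{2\pi^2d}{(d+2)^2}\Big(\frac s{\omega^2}\Big)^{2/d}+O(s^{3/d}).
\]
If $p=1$ or $q=\infty$, then \eqref{eq:DS} is an equality for every pair. So the range of exponents in Theorem \ref{thm:main} cannot be enlarged.
\end{remark}

\begin{remark}
The inequality \eqref{eq:annih} is equivalent to observability of the free Schr\"odinger equation at two times, see \cite{WWZ}. The best constant in
\[
\|f\|^2_{L^2(\RR^d)}\le C_T\Big(\|f\|^2_{L^2(S^c)}+\|e^{iT\Delta}f\|^2_{L^2(\Sigma^c)}\Big)
\]
is $C_T=C(S,(4\pi T)^{-1}\Sigma)$. Thus, for \emph{arbitrary} prescribed finite measures and all times with $(4\pi T)^d\ge|S||\Sigma|/s_0$,
the observability cost is largest exactly for pairs of dual ellipsoids.
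\end{remark}

\begin{remark}
Our overall scheme combines a global step of additive-combinatorial nature with a local analysis near balls. It is the scheme used by Christ \cite{Ch} for the norms $\|\widehat{\mathbf 1_E}\|_{L^q(\RR^d)}$.
Approximately dual ellipsoids already appear in the description of near-extremizers in \cite{Ch} and in Maldague \cite{Ma}.
The use of sumset inequalities for the level sets of a characteristic function goes back at least to Hal\'asz \cite{Ha}.
The principle that quadratic stability of a leading term can force exact optimality of balls is used, for instance, by Frank \& Lieb \cite{FL}.
We have not tried to compute $s_0$.
\end{remark}

\section{Tools from convex geometry and rearrangement theory}\label{sec:tools}

Besides the Brunn--Minkowski inequality and John's ellipsoid theorem, we use two results from the literature.

\begin{theorem}[Riesz; Brascamp, Lieb \& Luttinger \cite{BLL}]\label{thm:BLL}
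For sets $S,U\subset\RR^d$ of finite measure and $k\in\NN$,
\[
\iint_{S\times S}\mathbf 1_U(x-x')\dd x\dd x'\le\iint_{S^*\times S^*}\mathbf 1_{U^*}(x-x')\dd x\dd x',
\qquad \|\widehat{\mathbf 1_S}\|_{L^{2k}}\le\|\widehat{\mathbf 1_{S^*}}\|_{L^{2k}} .
\]
\end{theorem}

The second inequality follows from \cite{BLL} by writing $\|\widehat{\mathbf 1_S}\|_{L^{2k}}^{2k}$ as the squared $L^2$-norm of a $k$-fold convolution.

\begin{theorem}[Figalli \& Jerison \cite{FJ}]\label{thm:FJ}
There is $\delta_d>0$ with the following property. If $U\subset\RR^d$ is compact, $|U|>0$ and $|U+U|\le(1+\delta_d)2^d|U|$, then the convex hull of $U$ has measure at most $2|U|$.
\end{theorem}

The first lemma is a sublevel estimate for a single cosine which is uniform in the frequency.

\begin{lemma}\label{lem:cos}
Let $\zeta$ be a random vector in $\RR^d$ with density at most $2/\omega$ and $\PP(|\zeta|\le L)\ge1/2$. Then
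$\EE(1-\cos(v\cdot\zeta))\ge c\min\{|v|^2,1\}$ for all $v\in\RR^d$, where $c=c(d,L)$.
\end{lemma}

\begin{proof}
Let $v\ne0$, $m=\min\{|v|,1\}$ and $0<\beta\le1$. The set of $y$ with $|y|\le L$ and $\dist(v\cdot y,2\pi\ZZ)<\beta m$ is covered by at most $2+L|v|$ slabs of width $2\beta m/|v|$.
Its measure is therefore at most $2\beta(2L)^{d-1}(2+L)$. Choose $\beta=\beta(d,L)$ so that this is at most $\omega/8$.
Then $\dist(v\cdot\zeta,2\pi\ZZ)\ge\beta m$ with probability at least $1/4$, and on this event $1-\cos(v\cdot\zeta)\ge\beta^2m^2/4$.
\end{proof}

We shall apply it to the function
\[
\psi_\Sigma(t):=\EE\big(1-\cos(\eps\, t\cdot\zeta_\Sigma)\big)=1-|\varphi_\Sigma(t)|^2,\qquad\text{where}\quad \varphi_\Sigma(t):=\int e^{-i\eps t\cdot\xi}\dd\mu_\Sigma(\xi).
\]

\begin{lemma}\label{lem:psi}
Let $|\Sigma|\ge\omega/2$, $V(\Sigma)\le M$ and $\eps\le(2M)^{-1/2}$. Then, with $c=c(d,M)$,
\[
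c\min\{\eps^2|t|^2,1\}\le\psi_\Sigma(t)\le 2M\eps^2(1+|t|^2)\qquad\text{for all } t\in\RR^d .
\]
\end{lemma}

\begin{proof}
The density of $\zeta_\Sigma$ is at most $1/|\Sigma|$, and Markov's inequality gives $\PP(|\zeta_\Sigma|>\sqrt{2M})\le1/2$. So the lower bound follows from Lemma \ref{lem:cos}.
The upper bound follows from $1-\cos y\le\min\{y^2,2\}$.
\end{proof}

The next two lemmas concern the functions in \eqref{eq:kappa}.

\begin{lemma}\label{lem:max}
The supremum in \eqref{eq:kappa} is attained. If $(g,h)$ attains it, then $\|g\|_{L^1(\mu_S)}$ and $\|h\|_{L^1(\mu_\Sigma)}$ lie in $[\kappa(S,\Sigma),1]$, and
$\kappa(S,\Sigma)=\|u_h\|_{L^a(\mu_S)}$, where $u_h(x):=\int e^{-i\eps x\cdot\xi}h(\xi)\dd\mu_\Sigma(\xi)$.
\end{lemma}

\begin{proof}
By duality $\kappa(S,\Sigma)=\sup_h\|u_h\|_{L^a(\mu_S)}$, and for each $h$ there is an optimal $g$.
Since $b'>1$, a maximizing sequence $h_n$ has a weak-$*$ convergent subsequence. Along it $u_{h_n}$ converges pointwise, and $|u_{h_n}|\le1$.
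As $a<\infty$, dominated convergence shows that the limit is a maximizer.
Finally, $\kappa(S,\Sigma)\le\|g\|_{L^1}\|h\|_{L^1}$, and both factors are at most $1$.
\end{proof}

\begin{lemma}\label{lem:good}
Let $\mu$ be a probability measure, $r\in(1,\infty]$, $\|g\|_{L^r(\mu)}\le1$ and $\theta\in(0,1)$. Then
\[
\int_{\{||g|-1|>\theta\}}(1+|g|)\dd\mu\le C(r,\theta)\big(1-\|g\|_{L^1(\mu)}\big).
\]
\end{lemma}

\begin{proof}
We may assume $r\le2$. The function $\Phi(y)=y^r-1-r(y-1)$ is non-negative on $[0,\infty)$, and $\Phi(y)\ge c(1+y)$ for $|y-1|>\theta$.
Moreover, $\int\Phi(|g|)\dd\mu\le r(1-\|g\|_{L^1(\mu)})$.
\end{proof}

We close the section by showing that, once one set is essentially bounded, it pays to move the far part of the other set inwards.

\begin{lemma}\label{lem:move}
Let $M\ge1$. There are $R,\eps_0,c>0$, depending only on $d,p,q,M$, with the following property.
Let $\eps\le\eps_0$, $|S|=|\Sigma|=\omega$, $V(\Sigma)\le M$ and $\kappa(S,\Sigma)\ge1-\eps^2$.
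Then there is a set $S'$ of measure $\omega$, contained in a ball of radius $R$, such that
\[
\kappa(S',\Sigma)\ge\kappa(S,\Sigma)+c\,\eps^2|S\sd S'| .
\]
The same holds with the roles of $S$ and $\Sigma$ exchanged.
\end{lemma}

\begin{proof}
Let $h$ and $u=u_h$ be as in Lemma \ref{lem:max}. Write $h=|h|h_1$ with $|h_1|=1$, and put $e_x(\xi)=e^{i\eps x\cdot\xi}$.
The expression $\Delta(f_1,f_2):=\min_{|z|=1}\|f_1-zf_2\|_{L^2(\mu_\Sigma)}$ satisfies the triangle inequality. We have
\[
\|h\|_{L^1(\mu_\Sigma)}-|u(x)|=\frac12\min_{|z|=1}\int|h|\,|h_1-ze_x|^2\dd\mu_\Sigma .
\]
Here $1-\eps^2\le\|h\|_{L^1}\le1$. By Lemma \ref{lem:good}, $1/2\le|h|\le3/2$ outside a set on which $1+|h|$ has integral at most $C\eps^2$. Therefore
\begin{equation}\label{eq:uD}
\tfrac14\Delta(h_1,e_x)^2-C\eps^2\le1-|u(x)|\le\Delta(h_1,e_x)^2+C\eps^2\qquad\text{for all } x\in\RR^d.
\end{equation}
Since $\|u\|_{L^a(\mu_S)}\ge1-\eps^2$, there is a point $x_0$ with $|u(x_0)|\ge1-\eps^2$. By \eqref{eq:uD}, $\Delta(h_1,e_{x_0})\le C\eps$.
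Furthermore, $\Delta(e_x,e_{x_0})^2=2-2|\varphi_\Sigma(x-x_0)|$ lies between $\psi_\Sigma(x-x_0)$ and $2\psi_\Sigma(x-x_0)$.
The triangle inequality, \eqref{eq:uD} and $1-|u|\le1-|u|^a\le a(1-|u|)$ now give
\[
\tfrac18\psi_\Sigma(x-x_0)-C\eps^2\le1-|u(x)|^a\le4a\,\psi_\Sigma(x-x_0)+C\eps^2 .
\]
By Lemma \ref{lem:psi} there are $C_1$ and $R\ge2$ such that, for $\eps\le\min\{1/R,(2M)^{-1/2}\}$,
\[
1-|u|^a\le C_1\eps^2\ \text{ on } x_0+B_2,\qquad 1-|u|^a\ge(C_1+1)\eps^2\ \text{ outside } x_0+B_R .
\]
As $|(x_0+B_2)\setminus S|\ge\omega$, we can choose $G\subset(x_0+B_2)\setminus S$ with $|G|=|S\setminus(x_0+B_R)|$.
Put $S'=G\cup(S\cap(x_0+B_R))$. Then $|S'|=\omega$, $|S\sd S'|=2|G|$, and
\[
\kappa(S',\Sigma)^a\ge\int|u|^a\dd\mu_{S'}\ge\kappa(S,\Sigma)^a+\eps^2|G|/\omega .
\]
Since $y\mapsto y^a$ is increasing and $a$-Lipschitz on $[0,1]$, the claim follows. The last assertion is a consequence of the symmetry of \eqref{eq:kappa}.
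\end{proof}

\section{Proof of Theorem \ref{thm:inverse}}\label{sec:inverse}

We regard $\sqrt{\psi_\Sigma}$ as the distance to the origin in a translation invariant metric on $\RR^d$.
Asymptotically, the balls of this metric are never larger in measure than those obtained from $\Sigma=B$, while \eqref{eq:hyp} prevents them from being smaller.
They therefore have almost minimal doubling, and so they are almost convex.

Put
\[
\varrho(t):=\frac{\sqrt{(d+2)\psi_\Sigma(t)}}{\eps},\qquad U_r:=\{\varrho\le r\},\qquad \alpha(r):=\big(|U_r|/\omega\big)^{1/d}\in(0,\infty]\qquad(r>0).
\]
Since $\psi_\Sigma(t)=\frac12\EE|e^{i\eps t\cdot\zeta_\Sigma}-1|^2$, the function $\varrho$ is continuous, even and subadditive. Hence $U_r+U_{r'}\subset U_{r+r'}$, and the Brunn--Minkowski inequality yields
\begin{equation}\label{eq:super}
\alpha(r+r')\ge\alpha(r)+\alpha(r').
\end{equation}
The hypothesis \eqref{eq:hyp} reads
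\begin{equation}\label{eq:hyp2}
\EE\,\varrho(\zeta_S)^2\le(1+\eta)\frac{2d}{d+2}.
\end{equation}

Consider any sequence $(S_n,\Sigma_n,\eps_n)$ which satisfies the hypotheses of the theorem with $\eta_n\to0$ in place of $\eta$. We claim that
\begin{equation}\label{eq:claim}
\limsup_{n\to\infty}\alpha_n(r)\le r\quad\text{for every } r>0,\qquad\text{and}\qquad\lim_{n\to\infty}\alpha_n(1)=1 .
\end{equation}

To prove the first statement, fix $\beta>0$ and set $k_n=\lceil\beta(d+2)/\eps_n^2\rceil$. Then $|\varphi_{\Sigma_n}|^{2k_n}=\Phi_n(\varrho_n)$, where
\[
\Phi_n(r):=\Big(1-\frac{\eps_n^2r^2}{d+2}\Big)_+^{k_n}
\]
is non-increasing on $[0,\infty)$ and tends to $e^{-\beta r^2}$ as $n\to\infty$.
The function $j(v)=\int e^{-iv\cdot\xi}\dd\mu_B(\xi)$ belongs to $L^2(\RR^d)$, and $|j|$ is bounded away from $1$ outside each neighbourhood of $0$.
Near $0$ we have $|j(v)|^2=1-|v|^2/(d+2)+O(|v|^4)$.
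Laplace's method therefore gives $\int|j|^{2k}\sim(\pi(d+2)/k)^{d/2}$ as $k\to\infty$.
The radius $\lambda_n$ of $\Sigma_n^*$ tends to $1$, so Theorem \ref{thm:BLL} shows that
\begin{equation}\label{eq:laplace}
\int\Phi_n(\varrho_n(t))\dd t\le\int|j(\eps_n\lambda_nt)|^{2k_n}\dd t\longrightarrow(\pi/\beta)^{d/2}.
\end{equation}
Suppose that $\alpha_n(r_0)\ge\gamma r_0$ along a subsequence, for some $r_0>0$ and $\gamma>1$.
By \eqref{eq:super}, $\alpha_n(r)\ge\lfloor r/r_0\rfloor\gamma r_0\ge\gamma(r-r_0)$ for $r\ge r_0$.
In other words, each sublevel set of $\varrho_n$ has at least the measure of the corresponding sublevel set of $t\mapsto r_0+|t|/\gamma$.
Thus $\int\Phi_n(\varrho_n(t))\dd t\ge\int\Phi_n(r_0+|t|/\gamma)\dd t$. Fatou's lemma and \eqref{eq:laplace} give
\[
\pi^{d/2}\ge\beta^{d/2}\int e^{-\beta(r_0+|t|/\gamma)^2}\dd t=\gamma^d\int e^{-(\sqrt\beta r_0+|y|)^2}\dd y .
\]
Letting $\beta\to0$ we obtain $\gamma\le1$, a contradiction.

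For the second statement let $H(r):=\PP(|\zeta_B|\le r)$. This function is continuous, it is strictly increasing on $[0,2]$, and
\[
\int_0^\infty2r(1-H(r))\dd r=\EE|\zeta_B|^2=\frac{2d}{d+2}.
\]
If $\lambda_n'$ denotes the radius of $S_n^*$, then $\lambda_n'\to1$, and $\PP(\varrho_n(\zeta_{S_n})\le r)\le H(\alpha_n(r)/\lambda_n')$ by Theorem \ref{thm:BLL}. Hence
\[
\EE\,\varrho_n(\zeta_{S_n})^2\ge\int_0^\infty2r\big(1-H(\alpha_n(r)/\lambda_n')\big)\dd r .
\]
Suppose that $\alpha_n(1)\le r_1$ along a subsequence, for some $r_1\in(0,1)$. We use $\alpha_n(r)\le r_1$ for $r\in[r_1,1]$, and the first statement of \eqref{eq:claim} for all other $r$.
Along the subsequence, Fatou's lemma gives
\[
\liminf_{n\to\infty}\EE\,\varrho_n(\zeta_{S_n})^2\ge\frac{2d}{d+2}+\int_{r_1}^12r\big(H(r)-H(r_1)\big)\dd r>\frac{2d}{d+2}.
\]
This contradicts \eqref{eq:hyp2}, and \eqref{eq:claim} is proved.

Since the sequence was arbitrary, we can fix $\eta=\eta(d)$ so small that the hypotheses of the theorem imply
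\[
\omega/2\le|U_1|\le2\omega,\qquad |U_1+U_1|\le|U_2|\le(1+\delta_d)2^d|U_1| .
\]
By the Riemann--Lebesgue lemma $\varrho(t)\to\sqrt{d+2}/\eps>1$ as $|t|\to\infty$, so $U_1$ is compact.
By Theorem \ref{thm:FJ}, its convex hull is a symmetric convex body of measure at most $4\omega$.
John's theorem provides a matrix $A$ with $|\det A|=1$ and $AU_1\subset B_L$, where $L=L(d)$.
Replacing $(S,\Sigma)$ by $(AS,A^{-T}\Sigma)$ preserves \eqref{eq:hyp} and replaces $U_1$ by $AU_1$. So we may assume $U_1\subset B_L$.

We now apply Lemma \ref{lem:cos} to a uniformly distributed point of $U_1$, with $v=\eps\zeta_\Sigma$. By Fubini's theorem,
\[
c\,\eps^2V(\Sigma)\le\int\psi_\Sigma\dd\mu_{U_1}\le\frac{\eps^2}{d+2}.
\]
Thus $V(\Sigma)\le C$. After decreasing $\eta$ we may use Lemma \ref{lem:psi}, which gives $c\,\eps^2V(S)\le\EE\,\psi_\Sigma(\zeta_S)\le3\tau\eps^2$. This completes the proof. \qed

\section{Proof of Theorem \ref{thm:bounded}}\label{sec:bounded}

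An expansion of $\kappa$ with an error $O(\eps^3)$ is not enough, because $I(S)+I(\Sigma)$ may be much smaller than $\eps$.
We therefore extend $\kappa$ to a holomorphic function of $\eps$ and of the two measures. Cauchy's estimates and rotation invariance then control the dependence of the error on the sets.

Let $\Omega=\{z\in\CC^d:|z|<R+2\}$, and let $X$ be the Banach algebra of bounded holomorphic functions on $\Omega$. The set
\[
\mathcal M:=\{\mu\in X^*:\mu(1)=1,\ \|\mu\|<10\}
\]
is open in an affine hyperplane, and it contains every probability measure on $B_R$.
Let $\mathcal W\subset X^4$ be the open ball of radius $\rho\le1/2$ about $\mathbf 1=(1,1,1,1)$ in the maximum norm.
For $w=(u,\tilde u,v,\tilde v)\in\mathcal W$ put, with principal branches,
\[
g=u^{a/2-1}\tilde u^{a/2},\quad\tilde g=u^{a/2}\tilde u^{a/2-1},\quad h=v^{b/2-1}\tilde v^{b/2},\quad\tilde h=v^{b/2}\tilde v^{b/2-1}.
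\]
We fix $\rho=\rho(a,b)$ so small that $g,\tilde g,h,\tilde h,ug,vh$ are all within $1/20$ of the constant $1$.
Every $\mu\in\mathcal M$ then maps these six functions into the disc $|\lambda-1|\le1/2$.

For $\eps\in\CC$ let $e^\pm_z\in X$ be the function $y\mapsto\exp(\pm i\eps\sum_kz_ky_k)$. For $\mu,\nu\in\mathcal M$ define $\Psi(w)\in X^4$ by
\[
\Psi(w)(z):=\bigg(\frac{\nu(e_z^-h)}{\nu(h)},\ \frac{\nu(e_z^+\tilde h)}{\nu(\tilde h)},\ \frac{\mu(e_z^-g)}{\mu(g)},\ \frac{\mu(e_z^+\tilde g)}{\mu(\tilde g)}\bigg),\qquad z\in\Omega .
\]
This map is holomorphic in $(\eps,\mu,\nu,w)$, and $\|\Psi(w)-\mathbf 1\|\le C|\eps|$ for $|\eps|\le1$.
By Cauchy's estimate there is $\eps_1>0$ such that, for $|\eps|<2\eps_1$, the map $\Psi$ sends $\mathcal W$ into the concentric closed ball of radius $\rho/2$ and has Lipschitz constant at most $1/2$ on that ball.
So $\Psi$ has exactly one fixed point $w\in\mathcal W$, and $w=\mathbf 1+O(|\eps|)$.
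Being a uniform limit of iterates, $w$ is holomorphic in $(\eps,\mu,\nu)$. With this $w$, the function
\[
K(\eps,\mu,\nu):=\nu(h)^{1/2}\,\nu(\tilde h)^{1/2}\,\mu(ug)^{1/a}\,\nu(vh)^{1/b-1}
\]
is holomorphic and bounded on $\{|\eps|<2\eps_1\}\times\mathcal M\times\mathcal M$.
By uniqueness of the fixed point, $K$ is unchanged if the same real orthogonal map is applied to $\mu$ and to $\nu$.

We claim that for all $S,\Sigma\subset B_R$ and all $\eps>0$ below a threshold depending only on $d,p,q,R$,
\begin{equation}\label{eq:K}
\kappa(S,\Sigma)=K(\eps,\mu_S,\mu_\Sigma).
\end{equation}
Let $(g_0,h_0)$ attain the supremum in \eqref{eq:kappa}, and put $u_0(z)=\int e_z^-h_0\dd\mu_\Sigma$ and $v_0(z)=\int e_z^-g_0\dd\mu_S$.
On $\Omega$ we have $|u_0-u_0(0)|\le C\eps$. Testing \eqref{eq:kappa} with constants shows that $\|u_0\|_{L^a(\mu_S)}=\kappa(S,\Sigma)\ge1-C\eps$. Hence $|u_0(0)|\ge1/2$, and the same reasoning applies to $v_0$.
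Therefore the functions
\[
u=\frac{u_0}{u_0(0)},\qquad\tilde u(z)=\overline{u(\bar z)},\qquad v=\frac{v_0}{v_0(0)},\qquad\tilde v(z)=\overline{v(\bar z)}
\]
define a point $w\in\mathcal W$. At real points $g=|u|^{a-2}\bar u$, $h=|v|^{b-2}\bar v$, $\tilde g=\bar g$ and $\tilde h=\bar h$.
Equality in H\"older's inequality forces $g_0$ and $h_0$ to be non-zero constant multiples of $g$ and $h$, almost everywhere on $S$ and $\Sigma$ respectively.
This is also true for $a=1$ or $b=1$, because $u$ and $v$ have no zeros. Consequently $w$ is the fixed point of $\Psi$, and
\[
\kappa(S,\Sigma)=\frac{|\mu_\Sigma(h)|\,\|u\|_{L^a(\mu_S)}}{\|h\|_{L^{b'}(\mu_\Sigma)}}=K(\eps,\mu_S,\mu_\Sigma),
\]
which is \eqref{eq:K}.

Next we compute the first Taylor coefficients. Assume that $S$ and $\Sigma$ have barycentre $0$, let $\Gamma_S,\Gamma_\Sigma$ be the covariance matrices of $\mu_S,\mu_\Sigma$, and set
\[
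T(S,\Sigma):=\iint(x\cdot\xi)^2\dd\mu_S\dd\mu_\Sigma=\tr(\Gamma_S\Gamma_\Sigma).
\]
Testing with constants gives
\begin{equation}\label{eq:lower}
\kappa(S,\Sigma)\ge1-\eps^2T(S,\Sigma)/2 .
\end{equation}
Conversely, $g$ and $h$ are $1+O(\eps)$, so $\int xg\dd\mu_S$ and $\int\xi h\dd\mu_\Sigma$ are both $O(\eps)$. Expanding the exponential, we find
\[
\iint e^{-i\eps x\cdot\xi}gh\dd\mu_S\dd\mu_\Sigma=\mu_S(g)\mu_\Sigma(h)\big(1-\eps^2T(S,\Sigma)/2\big)+O(\eps^3).
\]
Since $|\mu_S(g)|\le\|g\|_{L^{a'}}$ and $|\mu_\Sigma(h)|\le\|h\|_{L^{b'}}$, it follows that \eqref{eq:lower} is an equality up to $O(\eps^3)$.

Let $\mathcal R$ be the difference between $K$ and its second order Taylor polynomial in $\eps$, divided by $\eps^3$. We have shown that
\begin{equation}\label{eq:expansion}
\kappa(S,\Sigma)=1-\eps^2T(S,\Sigma)/2+\eps^3\mathcal R(\eps,\mu_S,\mu_\Sigma).
\end{equation}
The function $\mathcal R$ is holomorphic and has the same invariance as $K$. By Cauchy's estimates, $|\mathcal R|\le C$ on $\{|\eps|\le\eps_1\}\times\mathcal M\times\mathcal M$.
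As $T(B,B)=\tau$, this proves the last statement of the theorem.

Now let $S,\Sigma$ satisfy all hypotheses of the theorem. Because $\Gamma_S$ is a multiple of the identity,
\[
T(S,\Sigma)=\frac1d\Big(\frac d{d+2}+\frac{I(S)}\omega\Big)\Big(\frac d{d+2}+\frac{I(\Sigma)}\omega\Big).
\]
Since $I(S)$ and $I(\Sigma)$ lie in $[0,\omega R^2]$, we obtain
\begin{equation}\label{eq:T}
c\big(I(S)+I(\Sigma)\big)\le T(S,\Sigma)-\tau\le C\big(I(S)+I(\Sigma)\big).
\end{equation}
The set $\{||x|^2-1|\le t\}$ has measure at most $Ct$ for $t\le1$. Taking $t$ to be a small multiple of $|S\sd B|$ gives
\begin{equation}\label{eq:I}
|S\sd B|^2\le C\,I(S),
\end{equation}
and likewise for $\Sigma$.

It remains to compare the remainders. Let $\sigma=\mu_B$ and $m=\max\{|S\sd B|,|\Sigma\sd B|\}/\omega\le2$. We may assume $m>0$. The function
\[
\lambda\mapsto\mathcal R\big(\eps,\sigma+\lambda(\mu_S-\sigma),\sigma+\lambda(\mu_\Sigma-\sigma)\big)
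\]
is holomorphic and bounded by $C$ for $|\lambda|<9/m$. Hence
\begin{equation}\label{eq:taylor}
\big|\mathcal R(\eps,\mu_S,\mu_\Sigma)-\mathcal R(\eps,\sigma,\sigma)-L_1(\mu_S-\sigma)-L_2(\mu_\Sigma-\sigma)\big|\le Cm^2 .
\end{equation}
Here $L_1,L_2$ are the partial derivatives of $\mathcal R(\eps,\cdot,\cdot)$ at $(\sigma,\sigma)$. They are linear functionals of norm at most $C$ on $\{\mu\in X^*:\mu(1)=0\}$.

By Cauchy's estimate, the map $x\mapsto\delta_x\in X^*$ is Lipschitz on $\overline{B_R}$.
So $\ell(x):=L_1(\delta_x-\delta_0)$ is $C$-Lipschitz there, and $L_1(\mu_S-\sigma)=\int\ell\dd(\mu_S-\sigma)$.
By the invariance of $\mathcal R$ and of $\sigma$, the function $\ell$ is radial. Subtracting its value on the unit sphere, we get
\[
|L_1(\mu_S-\sigma)|\le C\int_{S\sd B}\big||x|-1\big|\dd x\le C\,I(S).
\]
In the same way $|L_2(\mu_\Sigma-\sigma)|\le C\,I(\Sigma)$. Together with \eqref{eq:I} and \eqref{eq:taylor} this yields
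\[
|\mathcal R(\eps,\mu_S,\mu_\Sigma)-\mathcal R(\eps,\sigma,\sigma)|\le C\big(I(S)+I(\Sigma)\big).
\]
We subtract \eqref{eq:expansion} from the same identity for $(B,B)$ and use \eqref{eq:T}. For small $\eps$ the term of order $\eps^2$ dominates, and the theorem follows. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By \eqref{eq:scaling} and $\kappa(B,B)\le1$, it is enough to prove the following statement for all $\eps$ below a threshold depending only on $d,p,q$.
If $|S|=|\Sigma|=\omega$, then after a symmetry \eqref{eq:sym}
\begin{equation}\label{eq:goal}
\kappa(B,B)-\kappa(S,\Sigma)\ge c\,\eps^2\big(|S\sd B|+|\Sigma\sd B|\big)^2 .
\end{equation}

Let $\eta$ be as in Theorem \ref{thm:inverse}, and fix $\theta\in(0,\eta]$ with $(1+\theta)(1-\theta)^{-4}\le1+\eta$.
By \eqref{eq:lower}, $\kappa(B,B)\ge1-\tau\eps^2/2$.
If $1-\kappa(S,\Sigma)>(1+\theta)\tau\eps^2/2$, then \eqref{eq:goal} holds, because its bracket is at most $4\omega$. So we assume from now on that
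\begin{equation}\label{eq:near}
1-\kappa(S,\Sigma)\le(1+\theta)\tau\eps^2/2\le\eps^2 .
\end{equation}

We first discard the parts of the sets on which the extremal functions are not nearly unimodular.
Let $g=|g|e^{i\phi}$ and $h=|h|e^{i\chi}$ attain the supremum in \eqref{eq:kappa}, normalized so that the integral is positive.
With $\Theta(x,\xi)=\phi(x)+\chi(\xi)-\eps x\cdot\xi$ we have
\begin{equation}\label{eq:phase}
\iint|g||h|(1-\cos\Theta)\dd\mu_S\dd\mu_\Sigma=\|g\|_{L^1}\|h\|_{L^1}-\kappa(S,\Sigma)\le1-\kappa(S,\Sigma).
\end{equation}
Define the good parts
\[
S_1=\{x\in S:||g(x)|-1|\le\theta\},\qquad\Sigma_1=\{\xi\in\Sigma:||h(\xi)|-1|\le\theta\}.
\]
By Lemmas \ref{lem:max} and \ref{lem:good} and by \eqref{eq:near},
\begin{equation}\label{eq:bad}
\mu_S(S\setminus S_1)+\mu_\Sigma(\Sigma\setminus\Sigma_1)\le C\eps^2\le\theta .
\end{equation}
Restricting \eqref{eq:phase} to $S_1\times\Sigma_1$ therefore gives
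\[
\delta:=\iint(1-\cos\Theta)\dd\mu_{S_1}\dd\mu_{\Sigma_1}\le\frac{1-\kappa(S,\Sigma)}{(1-\theta)^4}\le(1+\eta)\tau\eps^2/2 .
\]
Two applications of the Cauchy--Schwarz inequality eliminate $\chi$ and $\phi$:
\begin{align*}
1-4\delta\le\Big|\iint e^{i\Theta}\dd\mu_{S_1}\dd\mu_{\Sigma_1}\Big|^4
&\le\bigg(\int\Big|\int e^{i\phi(x)-i\eps x\cdot\xi}\dd\mu_{S_1}(x)\Big|^2\dd\mu_{\Sigma_1}(\xi)\bigg)^2\\
&\le\big(\EE|\varphi_{\Sigma_1}(\zeta_{S_1})|\big)^2\le\EE|\varphi_{\Sigma_1}(\zeta_{S_1})|^2=\EE\cos(\eps\,\zeta_{S_1}\cdot\zeta_{\Sigma_1}).
\end{align*}
Thus $(S_1,\Sigma_1)$ satisfies the hypotheses of Theorem \ref{thm:inverse}. After a symmetry we have $V(\Sigma_1)\le M$, and \eqref{eq:bad} gives
\[
V(\Sigma)\le V(\Sigma_1)+2\eps^{-2}\mu_\Sigma(\Sigma\setminus\Sigma_1)\le C .
\]

Now Lemma \ref{lem:move} replaces $S$ by a set $S'$ of diameter at most $C$. In particular $V(S')\le C$ and $\kappa(S',\Sigma)\ge1-\eps^2$.
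So the same lemma, applied to the pair $(S',\Sigma)$ with the roles exchanged, replaces $\Sigma$ by a set $\Sigma'$ of diameter at most $C$. Altogether,
\begin{equation}\label{eq:gain}
\kappa(S',\Sigma')-\kappa(S,\Sigma)\ge c\,\eps^2\big(|S\sd S'|+|\Sigma\sd\Sigma'|\big).
\end{equation}

From here on every symmetry is applied to $(S,\Sigma)$ and $(S',\Sigma')$ simultaneously, so that \eqref{eq:gain} is preserved.
We translate $S'$ and $\Sigma'$ to have barycentre $0$.
Since $S'$ has measure $\omega$ and diameter at most $C$, a slab of width $c$ contains at most half of its measure. The eigenvalues of $\Gamma_{S'}$ therefore lie in $[c,C]$.
Hence the matrix $A=(\det\Gamma_{S'})^{1/(2d)}\Gamma_{S'}^{-1/2}$, which has determinant $1$, satisfies $\|A\|+\|A^{-1}\|\le C$.
After applying it, the pair $(S',\Sigma')$ satisfies the hypotheses of Theorem \ref{thm:bounded} with a radius $R=R(d,p,q)$. By that theorem and \eqref{eq:I},
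\[
\kappa(B,B)-\kappa(S',\Sigma')\ge c\,\eps^2\big(|S'\sd B|^2+|\Sigma'\sd B|^2\big).
\]
We add this to \eqref{eq:gain}. All symmetric differences have measure at most $2\omega$, so the triangle inequality gives \eqref{eq:goal}, and hence \eqref{eq:main}.

Finally, if $N_{p,q}(S,\Sigma)=N_{p,q}(S^*,\Sigma^*)$, then \eqref{eq:main} forces $|S\sd E|=|\Sigma\sd F|=0$.
Conversely, every pair of dual ellipsoids gives equality by \eqref{eq:sym}. \qed

\end{document}
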